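\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\EAF}{E^{\mathrm{af}}}
\newcommand{\cEAF}{\mathcal{E}^{\mathrm{af}}}
\newcommand{\cDAF}{\mathscr{D}^{\mathrm{af}}}
\newcommand{\cMAF}{\mathcal{M}^{\mathrm{af}}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\loc}{\mathrm{loc}}
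\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\title[A short proof of the average field approximation]{A short proof of the average field approximation for almost bosonic anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Girardot's theorem on $N$ trapped extended anyons in an external magnetic field, with statistics parameter $\beta/(N-1)$ and radius $R\to0$: the ground state energy and the ground states are asymptotically described by the average-field functional. Instead of expanding the magnetic kinetic energy into two- and three-body interactions, we write it as a sum of squared coefficients in an orthonormal basis and pass to the limit in each coefficient. This takes only the diamagnetic inequality, Sobolev embeddings and the qualitative quantum de Finetti theorem. The same proof covers every locally square integrable vector potential and all radii with $|\log R|=o(N)$.
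\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the derivation of the average field approximation for anyonic ground states. That approximation was first justified by Lundholm and Rougerie \cite{LunRou}. Girardot \cite{Gir} included an external magnetic field and allowed smaller anyons, and Visconti \cite{Vis} reached much smaller ones still. We prove the main theorem of \cite{Gir} by a lower semicontinuity argument which uses none of the lemmas of these works.

\subsection{The model}
Anyons are identical particles in the plane whose exchange produces a phase $e^{\im\pi\alpha}$. They can be represented as bosons to which a magnetic flux $2\pi\alpha$ is attached. We consider $N$ of them in the almost bosonic scaling
\begin{equation}\label{eq:alpha}
\alpha=\frac{\beta}{N-1},\qquad \beta\in\R\ \text{fixed}.
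\end{equation}
On the external vector potential and on the trap we assume throughout that
\begin{equation}\label{eq:assumptions}
\bA_e\in L^2_\loc(\R^2;\R^2),\qquad V\in L^1_\loc(\R^2;\R),\qquad \inf V>-\infty,\qquad \lim_{|\bx|\to\infty}V(\bx)=+\infty .
\end{equation}
The operator $\bp^\bA=-\im\nabla+\bA_e$ acts on $L^2$ functions in the sense of distributions.

\subsection{Extended anyons}
The flux of each particle is spread over a region of size $R>0$. Fix a bounded radial function $\chi\ge0$, with $\int\chi=1$, vanishing for $|\bx|\ge2$. With $(x,y)^\perp=(-y,x)$, put
\[
\chi_R=R^{-2}\chi(\cdot/R),\qquad \bK_R=\nabla^\perp\big(\log|\cdot|*\chi_R\big),\qquad \bK_0(\bx)=\frac{\bx^\perp}{|\bx|^2}.
\]
The Hamiltonian on $L^2_\sym(\R^{2N})$ is
\begin{equation}\label{eq:H}
H_N^R=\sum_{j=1}^N\bigg(\Big(\bp^\bA_j+\alpha\sum_{k\ne j}\bK_R(\bx_j-\bx_k)\Big)^2+V(\bx_j)\bigg),
\qquad E^R(N)=\inf\sigma(H_N^R).
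\end{equation}
It is defined by its quadratic form. Since $\bK_R$ is bounded, the form domain $\mathscr D_N$ is the same as for $\alpha=0$. It consists of the $\Psi\in L^2_\sym(\R^{2N})$ for which $\bp_1^\bA\Psi$ and $|V(\bx_1)|^{1/2}\Psi$ are square integrable.

\subsection{Average field approximation}
One expects all particles to occupy a single state $u$, and each of them to feel the vector potential generated by the density $|u|^2$. This suggests the functional
\begin{equation}\label{eq:Eaf}
\cEAF[u]=\int_{\R^2}\Big(\big|\big(\bp^\bA+\beta\bA[|u|^2]\big)u\big|^2+V|u|^2\Big),\qquad \bA[\rho]=\bK_0*\rho .
\end{equation}
Its domain is $\cDAF=\{u\in L^2(\R^2):\bp^\bA u\in L^2,\ |V|^{1/2}u\in L^2\}$, outside of which we set $\cEAF=+\infty$. We write
\[
\EAF=\inf\{\cEAF[u]:\norm{u}_2=1\},\qquad \cMAF=\{u:\norm{u}_2=1,\ \cEAF[u]=\EAF\}.
\]

\subsection{Main result}

\begin{theorem}[\textbf{Convergence to the average-field model}]\label{thm:main}\mbox{}\\
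Assume \eqref{eq:alpha} and \eqref{eq:assumptions}, and let $R=R_N>0$ satisfy
\begin{equation}\label{eq:R}
R\to0,\qquad \frac{|\log R|}{N}\to0\qquad(N\to\infty).
\end{equation}
Then
\begin{equation}\label{eq:main energy}
\frac{E^R(N)}{N}\to\EAF .
\end{equation}
Let $\Psi_N\in\mathscr D_N$ be normalized with $\langle\Psi_N,H_N^R\Psi_N\rangle\le E^R(N)+o(N)$, for instance ground states, and let $\gamma_N^{(k)}=\Tr_{k+1\to N}|\Psi_N\rangle\langle\Psi_N|$. There are a subsequence and a Borel probability measure $\mu$ on $\cMAF$ such that, for every $k\ge1$,
\begin{equation}\label{eq:main state}
\gamma_N^{(k)}\to\int_{\cMAF}|u^{\otimes k}\rangle\langle u^{\otimes k}|\dd\mu(u)\qquad\text{in trace norm.}
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{Gir}, where $R=N^{-\eta}$ with $0<\eta<1/4$, $V(\bx)\ge c|\bx|^s-C$, $\chi$ is smooth, and $\operatorname{curl}\bA_e$ is a constant plus a $W^{1,2+\eps}$ function. (Local integrability of $V$ is implicit there.) The earlier result \cite{LunRou} concerns $\bA_e=0$ and $\eta<\frac14(1+\frac1s)^{-1}$. In \cite{Vis}, again with $\bA_e=0$, every $\eta>0$ is allowed, and so is $R=e^{-N^\kappa}$ with $0<\kappa<1$. Condition \eqref{eq:R} is expected to be sharp for $\beta\neq0$, although we do not prove this: for $R=e^{-\omega N}$ an additional quartic term appears, both in the upper bound of Ataei, Lundholm and Girardot \cite{AtaLunGir} and in the effective dynamics of Lee and Triay \cite{LeeTri}.

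The proofs in \cite{LunRou,Gir,Vis} all begin by expanding the square in \eqref{eq:H}. They then need bounds on a singular two-body term, a mixed two-body term and a three-body term, the last of which rests on the Hardy inequality of \cite{HofLapTid}. They also need an a priori bound on the kinetic energy without the statistical potential, and $N$-dependent energy cut-offs. In \cite{Gir} this is combined with localization in Fock space and the quantitative de Finetti theorem of \cite{BraHar}, and in \cite{Vis} with a decomposition of the state according to the occupation of several energy shells.

All of these steps can be omitted. The kinetic energy per particle is $\norm{\bD\Psi_N}^2$, where $\bD$ is the full magnetic momentum of the first particle. The expansion is delicate because $\bK_0$ just fails to be locally square integrable. But if we integrate $\bD\Psi_N$ against a test function $f(\bx_1)$ \emph{before} squaring, the kernel appears only to the first power under the $\bx_1$ integral. We can then replace $R$ by a fixed radius $r$, with an error $O(r^{1/3})$ uniform in $N$. What remains is the expectation of a fixed bounded three-body operator, whose limit is given by the de Finetti theorem. Summing over an orthonormal basis of test functions with Fatou's lemma gives the lower bound, however fast $R$ tends to zero. The argument yields no rate of convergence, and none is asserted in \cite[Theorem 1.1]{Gir}.

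The general scheme (compactness, de Finetti's theorem, Fatou's lemma) is the standard one for trapped mean-field bosons, and we follow its presentation by Lewin, Nam and Rougerie \cite{LewNamRou}. The product trial state and the use of the diamagnetic inequality to control $|\Psi_N|$ come from \cite{LunRou}. For $\bA_e=0$ and smooth $V$, the upper bound in the range \eqref{eq:R} is contained in \cite{AtaLunGir}. Our contribution is the coefficient-by-coefficient limit, together with a compactness lemma that needs no a priori kinetic energy bound.

Section~\ref{sec:one body} contains the estimates, all of which concern a single particle. The theorem is proved in Section~\ref{sec:MF}. The appendix records, as a complement, that $\cMAF$ is closed.

\section{The extended anyon Hamiltonian}\label{sec:one body}

Adding a constant to $V$, we assume from now on that $V\ge1$. Constants $C$ depend only on $\beta$ and $\chi$ unless a subscript indicates otherwise. The bracket $\langle\cdot,\cdot\rangle$ is antilinear on the left, and also denotes the pairing of a test function with a distribution. A distribution $T\notin L^2$ has $\norm{T}_2=+\infty$.

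\subsection{One particle in the field of the others}
For $R\ge0$ and a probability measure $\nu$ on $\R^2$, set
\[
\bD^R_\nu=\bp^\bA+\beta\,\bK_R*\nu,\qquad q_\nu^R[\psi]=\norm{\bD_\nu^R\psi}_2^2+\int_{\R^2}V|\psi|^2\in[0,+\infty].
\]
This makes sense for all $\psi\in L^2(\R^2)$ such that $(\bK_R*\nu)\psi\in L^1_\loc$, which is no restriction when $R>0$.

Given $\Psi\in\mathscr D_N$, we freeze $Y=(\bx_2,\dots,\bx_N)$ and write
\[
\psi_Y=\Psi(\,\cdot\,,Y),\qquad \nu_Y=\frac1{N-1}\sum_{k=2}^N\delta_{\bx_k}.
\]
By symmetry and Fubini's theorem,
\begin{equation}\label{eq:slice}
\frac1N\langle\Psi,H_N^R\Psi\rangle=\int_{\R^{2(N-1)}}q^R_{\nu_Y}[\psi_Y]\dd Y .
\end{equation}
We therefore look for bounds on $q_\nu^R$ that are uniform in $R$ and $\nu$.

\subsection{One-body bounds}

\begin{lemma}[\textbf{The smeared kernel}]\label{lem:kernel}\mbox{}\\
For $r>0$ and $0\le R\le r$ we have $\bK_r(\bx)=\bK_0(\bx)$ when $|\bx|\ge2r$, and
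\begin{equation}\label{eq:kernel}
|\bK_r(\bx)|\le\min\Big(\frac1{|\bx|},\frac Cr\Big),\qquad \norm{\bK_R-\bK_r}_{3/2}\le Cr^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
By Newton's theorem \cite[Theorem 9.7]{LieLos}, $\bK_r(\bx)=\bK_0(\bx)\int_{B(0,|\bx|)}\chi_r$. The last factor lies in $[0,1]$, is at most $C|\bx|^2/r^2$, and equals $1$ for $|\bx|\ge2r$. This gives the pointwise claims. It also shows that $|\bK_R-\bK_r|$ is at most $|\bx|^{-1}$ on $B(0,2r)$ and vanishes elsewhere, whence the $L^{3/2}$ bound.
\end{proof}

\begin{lemma}[\textbf{Diamagnetic bounds}]\label{lem:dia}\mbox{}\\
Whenever $q_\nu^R[\psi]$ is defined,
\begin{equation}\label{eq:dia}
\norm{\psi}_6^2\le C\,q_\nu^R[\psi],\qquad \sup_{\by\in\R^2}\int_{\R^2}\frac{|\psi(\bx)|^2}{|\bx-\by|}\dd\bx\le C\,q_\nu^R[\psi].
\end{equation}
\end{lemma}

\begin{proof}
We may assume $q_\nu^R[\psi]<\infty$, so that $\nabla\psi\in L^1_\loc$. By \cite[Theorem 6.17]{LieLos}, $\nabla|\psi|$ vanishes a.e.\ where $\psi=0$. Elsewhere, the vector potentials being real,
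\[
\nabla|\psi|=\operatorname{Re}\Big(\frac{\overline\psi}{|\psi|}\nabla\psi\Big)=\operatorname{Re}\Big(\frac{\overline\psi}{|\psi|}\,\im\bD_\nu^R\psi\Big).
\]
This gives the diamagnetic inequality $\norm{|\psi|}_{H^1}^2\le q_\nu^R[\psi]$, and the first bound follows from the Sobolev embedding $H^1(\R^2)\subset L^6(\R^2)$. By H\"older's inequality, the integral in the second bound is at most $\norm{\psi}_2^2+\norm{|\bx|^{-1}}_{L^{3/2}(B(0,1))}\norm{\psi}_6^2$.
\end{proof}

In particular $\cDAF\subset L^6$. For any $u\in L^2\cap L^6$, \eqref{eq:kernel} and H\"older's inequality give
\begin{equation}\label{eq:field}
\norm{\bA[|u|^2]-\bK_r*|u|^2}_\infty\le Cr^{1/3}\norm{u}_6^2,
\end{equation}
so $\bA[|u|^2]$ is bounded. Thus $\cEAF$ is finite on $\cDAF\supset C_c^\infty(\R^2)$. Moreover,
\begin{equation}\label{eq:identify}
q^0_{|u|^2}[u]=\cEAF[u]\qquad\text{whenever }\norm{u}_2=1\text{ and }\bA[|u|^2]u\in L^1_\loc .
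\end{equation}
Indeed, for $u\in\cDAF$ this is the definition. If the left side is finite, then $u\in L^6$ by \eqref{eq:dia}, so $\bA[|u|^2]$ is bounded and $u\in\cDAF$.

\begin{lemma}[\textbf{Uniform compactness}]\label{lem:compact}\mbox{}\\
For every $\eps>0$ there is a finite rank orthogonal projection $P$ on $L^2(\R^2)$ such that
\begin{equation}\label{eq:compact}
\norm{(1-P)\psi}_2^2\le\eps\, q_\nu^R[\psi]
\end{equation}
for all $\psi\in L^2(\R^2)$, all $R>0$ and all probability measures $\nu$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $\psi$ such that $q_\nu^R[\psi]\le1$ for some $R>0$ and some $\nu$. By \eqref{eq:dia} it is bounded in $L^6$. On a fixed disc $\Omega$, the fields $\bA_e+\beta\bK_R*\nu$ are bounded in $L^{3/2}(\Omega)$ uniformly in $R$ and $\nu$, by $|\bK_R(\bx)|\le|\bx|^{-1}$ and Minkowski's inequality. Hence
\[
-\im\nabla\psi=\bD_\nu^R\psi-(\bA_e+\beta\bK_R*\nu)\psi
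\]
is bounded in $L^{6/5}(\Omega)$ for $\psi\in\mathcal K$. The embedding $W^{1,6/5}(\Omega)\subset L^2(\Omega)$ is compact by the Rellich--Kondrachov theorem \cite[Theorem 9.16]{Brezis}, the critical exponent being $3$. In addition, $\int_{\Omega^c}|\psi|^2\le(\inf_{\Omega^c}V)^{-1}$ on $\mathcal K$, which tends to $0$ as $\Omega$ increases to $\R^2$. So $\mathcal K$ is relatively compact in $L^2(\R^2)$. Let $P$ project onto the span of a finite $\sqrt\eps$-net of $\mathcal K$. Then $\norm{(1-P)\psi}_2^2\le\eps$ on $\mathcal K$, and \eqref{eq:compact} follows by homogeneity.
\end{proof}

\section{Mean-field limit}\label{sec:MF}

Up to and including Proposition~\ref{pro:lower}, $R=R_N>0$ is any sequence tending to $0$, and $\Psi_N\in\mathscr D_N$ is any normalized sequence such that
\begin{equation}\label{eq:M}
N^{-1}\langle\Psi_N,H_N^R\Psi_N\rangle\le M
\end{equation}
for some constant $M$. We keep the notation $\psi_Y=\Psi_N(\cdot,Y)$.

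\subsection{Quantum de Finetti theorem}
The only many-body result that we quote is due to St\o rmer \cite{Stormer} and Hudson and Moody \cite{HudMoo}; see \cite[Theorem 2.1]{LewNamRou} for this formulation.

\begin{theorem}[\textbf{Quantum de Finetti}]\label{thm:deF}\mbox{}\\
For $k\ge1$, let $\gamma^{(k)}\ge0$ be operators of trace one on $L^2_\sym(\R^{2k})$ such that $\Tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$. There is a Borel probability measure $\mu$ on the unit sphere of $L^2(\R^2)$ such that $\gamma^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\dd\mu(u)$ for all $k$.
\end{theorem}

\begin{lemma}[\textbf{The limit measure}]\label{lem:measure}\mbox{}\\
There are a subsequence and a Borel probability measure $\mu$ on the unit sphere of $L^2(\R^2)$ such that, for all $k$,
\begin{equation}\label{eq:limit}
\gamma_N^{(k)}\to\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\dd\mu(u)\qquad\text{in trace norm.}
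\end{equation}
For $\mu$-almost every $u$ we have $\bA[|u|^2]u\in L^1_\loc$ and
\begin{equation}\label{eq:r to 0}
\bD^r_{|u|^2}u\to\bD^0_{|u|^2}u\qquad\text{in the sense of distributions as }r\to0.
\end{equation}
\end{lemma}

\begin{proof}
Step 1. Take $P$ from Lemma~\ref{lem:compact} and put $\Pi=P^{\otimes k}$. Since $1-\Pi\le\sum_{j=1}^k(1-P)_j$, we get from \eqref{eq:compact}, \eqref{eq:slice} and \eqref{eq:M} that
\[
\Tr\big[(1-\Pi)\gamma_N^{(k)}\big]\le k\int\norm{(1-P)\psi_Y}_2^2\dd Y\le kM\eps .
\]
By the Cauchy--Schwarz inequality, $\Tr|\gamma_N^{(k)}-\Pi\gamma_N^{(k)}\Pi|\le2\sqrt{kM\eps}$. As $\Pi$ has finite rank and $\eps$ is arbitrary, $(\gamma_N^{(k)})_N$ is relatively compact in trace norm. A diagonal subsequence converges for all $k$. Partial traces are continuous in trace norm, so Theorem~\ref{thm:deF} applies to the limits and gives \eqref{eq:limit}.

\smallskip
Step 2. Let $W\ge0$ be a measurable function on $\R^{2k}$. Testing \eqref{eq:limit} against $\min(W,n)$ and letting $n\to\infty$ gives
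\begin{equation}\label{eq:potentials}
\int\langle u^{\otimes k},Wu^{\otimes k}\rangle\dd\mu(u)\le\liminf_{N\to\infty}\int_{\R^{2N}}W(\bx_1,\dots,\bx_k)|\Psi_N|^2 .
\end{equation}
For $W=|\bx_1-\bx_2|^{-1}$ the right side is at most $CM$, by \eqref{eq:dia} applied to $\psi_Y$ with $\by=\bx_2$. Thus $\iint|u(\bx)|^2|u(\by)|^2|\bx-\by|^{-1}\dd\bx\dd\by<\infty$ for $\mu$-almost every $u$. For such $u$ and any disc $\Omega$, the inequality $|u(\bx)|\le1+|u(\bx)|^2$ shows that
\[
\int_\Omega\int_{\R^2}\frac{|u(\bx)|\,|u(\by)|^2}{|\bx-\by|}\dd\by\dd\bx<\infty .
\]
By Lemma~\ref{lem:kernel} and dominated convergence, $(\bK_r*|u|^2)u\to\bA[|u|^2]u$ in $L^1(\Omega)$.
\end{proof}

\subsection{Application of the de Finetti theorem}
We work along the subsequence of Lemma~\ref{lem:measure}. The following lemma is the main step.

\begin{lemma}[\textbf{Limit of one coefficient}]\label{lem:coefficient}\mbox{}\\
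For every $f\in C_c^\infty(\R^2;\C^2)$,
\begin{equation}\label{eq:coefficient}
\liminf_{N\to\infty}\int\big|\langle f,\bD^R_{\nu_Y}\psi_Y\rangle\big|^2\dd Y\ge\int\big|\langle f,\bD^0_{|u|^2}u\rangle\big|^2\dd\mu(u).
\end{equation}
\end{lemma}

\begin{proof}
Step 1. We first treat a fixed radius $r>0$. The functions
\[
g_\by=-\im\operatorname{div}f+\big(\bA_e+\beta\bK_r(\cdot-\by)\big)\cdot f
\]
are bounded in $L^2(\R^2)$ uniformly in $\by\in\R^2$. For every $\psi\in L^2$ and every probability measure $\nu$,
\begin{equation}\label{eq:g}
\langle f,\bD_\nu^r\psi\rangle=\int\langle g_\by,\psi\rangle\dd\nu(\by).
\end{equation}
Define a bounded operator $B$ on $L^2(\R^6)$ by
\[
(B\Phi)(\bx_1,\bx_2,\bx_3)=g_{\bx_2}(\bx_1)\,\langle g_{\bx_3},\Phi(\cdot,\bx_2,\bx_3)\rangle .
\]
By \eqref{eq:g} we have $\langle u^{\otimes3},Bu^{\otimes3}\rangle=|\langle f,\bD^r_{|u|^2}u\rangle|^2$ for $\norm{u}_2=1$, and
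\[
\int\big|\langle f,\bD^r_{\nu_Y}\psi_Y\rangle\big|^2\dd Y=\frac1{(N-1)^2}\sum_{k,l=2}^N\int\langle\psi_Y,g_{\bx_k}\rangle\langle g_{\bx_l},\psi_Y\rangle\dd Y .
\]
Each of the $N-1$ terms with $k=l$ is at most $\sup_\by\norm{g_\by}_2^2$. By symmetry, each term with $k\ne l$ equals $\Tr[B\gamma_N^{(3)}]$. Hence \eqref{eq:limit} gives
\begin{equation}\label{eq:fixed r}
\lim_{N\to\infty}\int\big|\langle f,\bD^r_{\nu_Y}\psi_Y\rangle\big|^2\dd Y=\int\big|\langle f,\bD^r_{|u|^2}u\rangle\big|^2\dd\mu(u).
\end{equation}

\smallskip
Step 2. For $N$ large we have $R\le r$. Convolution with $\nu_Y$ does not increase the $L^{3/2}$ norm, so H\"older's inequality, \eqref{eq:kernel} and \eqref{eq:dia} give
\[
\big|\langle f,(\bD^R_{\nu_Y}-\bD^r_{\nu_Y})\psi_Y\rangle\big|\le|\beta|\norm{f}_6\norm{\bK_R-\bK_r}_{3/2}\norm{\psi_Y}_6\le C_f\,r^{1/3}\,q^R_{\nu_Y}[\psi_Y]^{1/2}.
\]
By \eqref{eq:slice} and \eqref{eq:M}, the norm of the right side in $L^2(\mathrm dY)$ is at most $C_fM^{1/2}r^{1/3}$. The triangle inequality and \eqref{eq:fixed r} then yield
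\[
\liminf_{N\to\infty}\Big(\int\big|\langle f,\bD^R_{\nu_Y}\psi_Y\rangle\big|^2\dd Y\Big)^{1/2}\ge\Big(\int\big|\langle f,\bD^r_{|u|^2}u\rangle\big|^2\dd\mu(u)\Big)^{1/2}-C_fM^{1/2}r^{1/3}.
\]
The integrand on the right is continuous in $u$. By \eqref{eq:r to 0} it converges $\mu$-almost everywhere, as $r\to0$, to the one in \eqref{eq:coefficient}, which is therefore measurable. Fatou's lemma concludes the proof.
\end{proof}

\subsection{Energy bounds}

\begin{proposition}[\textbf{Lower bound}]\label{pro:lower}\mbox{}\\
Along the subsequence of Lemma~\ref{lem:measure},
\[
\liminf_{N\to\infty}\frac1N\langle\Psi_N,H_N^R\Psi_N\rangle\ge\int\cEAF[u]\dd\mu(u).
\]
\end{proposition}

\begin{proof}
The space $C_c^\infty(\R^2;\C^2)$ is separable in its usual topology. The Gram--Schmidt procedure thus provides an $L^2$-orthonormal sequence $(f_j)$ of test functions whose span is dense in $C_c^\infty$, hence in $L^2$. Parseval's identity
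\[
\norm{T}_2^2=\sum_j|\langle f_j,T\rangle|^2
\]
then holds for every $\C^2$-valued distribution $T$. Indeed, if the sum is finite, $T$ agrees with $\sum_j\langle f_j,T\rangle f_j\in L^2$ on a dense set of test functions, so the two are equal. Summing \eqref{eq:coefficient} over $f=f_j$ and using Fatou's lemma for series, we obtain
\[
\liminf_{N\to\infty}\int\norm{\bD^R_{\nu_Y}\psi_Y}_2^2\dd Y\ge\int\big\lVert\bD^0_{|u|^2}u\big\rVert_2^2\dd\mu(u).
\]
Add \eqref{eq:potentials} with $k=1$ and $W=V$. In view of \eqref{eq:slice} and \eqref{eq:identify}, this proves the claim.
\end{proof}

The second condition in \eqref{eq:R} is used only in the next statement.

\begin{proposition}[\textbf{Upper bound}]\label{pro:upper}\mbox{}\\
If \eqref{eq:R} holds, then $\limsup_{N\to\infty}E^R(N)/N\le\EAF$.
\end{proposition}

\begin{proof}
Let $u\in\cDAF$ be normalized and $\rho=|u|^2$. For $\Psi=u^{\otimes N}$, the right side of \eqref{eq:slice} is the expectation of $q^R_{\nu_Y}[u]$ when $\bx_2,\dots,\bx_N$ are independent with law $\rho$. At each point $\bx$, the random vector $\bK_R*\nu_Y(\bx)$ has mean $\bK_R*\rho(\bx)$ and variance at most $(N-1)^{-1}(|\bK_R|^2*\rho)(\bx)$. Therefore
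\[
\frac{E^R(N)}N\le q_\rho^R[u]+\frac{\beta^2}{N-1}\int_{\R^2}\rho\,\big(|\bK_R|^2*\rho\big).
\]
The first term tends to $\cEAF[u]$ by \eqref{eq:field}. Since $u\in L^2\cap L^6\subset L^4$, Young's inequality and \eqref{eq:kernel} bound the last integral by
\[
1+\norm{\rho}_2^2\int_{B(0,1)}|\bK_R|^2\le C_u\big(1+|\log R|\big)=o(N).
\]
It remains to take the infimum over $u$.
\end{proof}

\subsection{Convergence of energy and states}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sequences $\Psi_N$ as in the statement exist by the definition of $E^R(N)$, and they satisfy \eqref{eq:M} by Proposition~\ref{pro:upper}. From any subsequence, Lemma~\ref{lem:measure} extracts a further one along which \eqref{eq:limit} holds. Along the latter, Propositions~\ref{pro:lower} and~\ref{pro:upper} give
\[
\EAF\le\int\cEAF[u]\dd\mu(u)\le\liminf_{N\to\infty}\frac{E^R(N)}N\le\limsup_{N\to\infty}\frac{E^R(N)}N\le\EAF .
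\]
The first subsequence was arbitrary, so \eqref{eq:main energy} holds for the whole sequence. Equality in the first inequality means that $\mu(\cMAF)=1$, and \eqref{eq:limit} becomes \eqref{eq:main state}.
\end{proof}

\appendix

\section{Minimizers of the average-field functional}

The existence of minimizers was not used above; it follows from $\mu(\cMAF)=1$. The next proposition shows that $\cMAF$ also contains the topological support of $\mu$.

\begin{proposition}[\textbf{The set of minimizers}]\mbox{}\\
The set $\cMAF$ is closed in $L^2(\R^2)$.
\end{proposition}

\begin{proof}
Let $u_n\in\cMAF$ converge to $u$ in $L^2$. By \eqref{eq:dia} and Fatou's lemma, $\norm{u_n}_6^2$ and $\norm{u}_6^2$ are at most $C\EAF$. So \eqref{eq:field} and \eqref{eq:kernel} give, for all $r>0$,
\[
\norm{\bA[|u_n|^2]-\bA[|u|^2]}_\infty\le C\EAF r^{1/3}+Cr^{-1}\norm{u_n-u}_2 .
\]
The left side thus tends to $0$, and $\bD^0_{|u_n|^2}u_n\to\bD^0_{|u|^2}u$ as distributions. Weak lower semicontinuity of the $L^2$ norm and Fatou's lemma give $q^0_{|u|^2}[u]\le\EAF$. By \eqref{eq:identify}, $u\in\cMAF$.
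\end{proof}

\end{document}
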